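# Survival of Multi-Species Branching Annihilating Random Walks at Small Branching Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

In a branching annihilating random walk (BARW) with $N$ species, particles walk on $\mathbb Z$, annihilate in pairs with particles of their own species, and give birth at rate $\sigma$ to two particles of another species. The model was introduced by Cardy and Täuber, who predicted that it survives for arbitrarily small $\sigma$, with a stationary density of order $\sigma$. We prove this in two regimes. In the first, the walks are symmetric and $N$ exceeds a constant that does not depend on $\sigma\in(0,1]$. In the second, $N\ge2$ is arbitrary and the species have distinct drifts, which may be as small as a constant multiple of $\sigma$. In both regimes we find the exact asymptotics of the survival probability. Corollaries give the stationary density, the correlation length, and the crossover of the density from $t^{-1/2}$ decay to its stationary value. The case of few species with equal drifts remains open.

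# Chapter 1. Introduction and Results

The rigorous study of BARW begins with Bramson and Gray [2]. They showed that on $\mathbb Z$, with one offspring per birth, the process dies out when branching is slow and survives when it is fast. With two offspring, the parity of the number of particles is conserved. Sudbury [16] proved extinction for one such model at all branching rates. Survival is known for related models when branching is fast [1, 13, 15], while extinction is the expected behavior when it is slow.

Cardy and Täuber [3, 4] introduced a version with $N$ species, in which only particles of the same species annihilate. Their renormalization group analysis predicts that for $N\ge2$ the critical branching rate is zero. In one dimension it also predicts a stationary density of order $\sigma$, a correlation length of order $\sigma^{-1}$, and a crossover time of order $\sigma^{-2}$. Simulations by Ódor [14] support the density exponent. Kwon, Lee and Park [12] found that the exponents change if different species exclude each other. To our knowledge, survival at arbitrarily small branching rates has not been proved on $\mathbb Z$ for any $N$.

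The main result of this paper is such a proof, for many symmetric species and for any number of species with distinct drifts. In both cases, two like particles at distance $r$ survive with probability asymptotic to $1-(1+\sigma)^{-r}$.

We approximate a dual process by a branching process and then compare with oriented percolation. This strategy comes from work on rapid stirring [6, 8] and on voter model perturbations in dimension at least three [5]. The difficulty here is that a particle has about $\sigma^{-1}$ offspring on the relevant time scale, so collisions in the dual cannot be excluded uniformly in $\sigma$. We use linearity modulo 2 to separate the colliding families from the others, and we show that with high probability they all die out.

The rest of this chapter defines the model, its dual and the approximating branching process, and states the results.

## 1.1 Branching annihilating random walks and their duals

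Let $\mathbb Z^*=\mathbb Z+\frac12$, and fix a probability distribution $w$ on $\mathbb Z^*\cap[-W,W]$. A configuration is $\eta=(\eta^\alpha(x))$, with $1\le\alpha\le N$, $x\in\mathbb Z$ and $\eta^\alpha(x)\in\{0,1\}$. A particle of species $\alpha$ at $x$ does two things.

* It jumps to $x\pm1$ at rate $1\pm d_\alpha/2$.
* For each $\beta\ne\alpha$ and $z\in\mathbb Z^*$, it places two particles of species $\beta$ at $z\pm\frac12$ at rate $\sigma w(z-x)/(N-1)$.

Two particles of the same species on the same site annihilate at once. The choice $w(\pm\frac32)=\frac12$ gives the usual rule in which both offspring go to one side of the parent.

We always take $0<\sigma\le1$. Each of our two regimes has a large parameter $M$.

**(A)** All $d_\alpha=0$. We put $\delta=0$ and $M=N$.

**(B)** The number $N\ge2$ and distinct numbers $c_1,\dots,c_N\in[-1,1]$ are fixed, and $d_\alpha=\delta c_\alpha$ with $0<\delta\le1$. We put $M=\delta/\sigma$ and $\gamma=\min_{\alpha\ne\beta}|c_\alpha-c_\beta|$.

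Constants may depend on $w$, and in (B) also on $N$ and the $c_\alpha$. The symbol $o(\cdot)$ refers to $M\to\infty$ and is uniform in $\sigma$ and $\delta$.

The process is cancellative in the sense of Griffeath [10], and we construct it from Poisson marks. Choose functions $\phi^\alpha:\mathbb Z^*\to\mathbb Z/2\mathbb Z$ with $\eta^\alpha(x)=\phi^\alpha(x-\frac12)+\phi^\alpha(x+\frac12)$. Attach to each point $(\beta,z)$ independent Poisson processes of marks, which act as follows.

* At rate $1\pm d_\beta/2$, a *jump mark* replaces $\phi^\beta(z)$ by $\phi^\beta(z\mp1)$.
* For $\alpha\neq\beta$ and $x\in\mathbb Z$, at rate $\sigma w(z-x)/(N-1)$, a *birth mark* adds $\phi^\alpha(x-\frac12)+\phi^\alpha(x+\frac12)$ to $\phi^\beta(z)$.

This defines the process $\eta_t$.

If $\zeta$ is a finite set of points $(\alpha,z)$ with an even number of points of each species, put
$$\chi_\eta(\zeta)=\sum_{(\alpha,z)\in\zeta}\phi^\alpha(z)\bmod 2\ \in\{0,1\}.$$
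A *pair* $P=(\alpha,a,b)$, with $a<b$, is the set $\{(\alpha,a),(\alpha,b)\}$. Its *width* is $r=b-a$. Thus $\chi_\eta(P)$ is the parity of the number of $\alpha$-particles between $a$ and $b$. We call $P$ *odd* for $\eta$ if $\chi_\eta(P)=1$.

Reading the marks backward from time $t$ gives a dual process $\zeta_s$. A jump mark moves a dual point from $(\beta,z)$ to $(\beta,z\mp1)$. A birth mark at a dual point adds the pair $(\alpha,x-\frac12,x+\frac12)$. Points are counted modulo 2. The dual depends linearly on $\zeta_0$, and
$$\chi_{\eta_t}(\zeta_0)=\chi_{\eta_0}(\zeta_t).\tag{1.1}$$

The dual is the mirror image of the original process. In particular, a dual point of species $\alpha$ has velocity $e_\alpha=-d_\alpha$. Write $\zeta^P$ for the dual started from $P$, and put
$$s_t(P)=\mathbb P(\zeta^P_t\ne\emptyset),\qquad s_\infty(P)=\lim_{t\to\infty}s_t(P).$$
These are also the survival probabilities of the original process started from two $\alpha$-particles at distance $r$.

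From now on, $\eta_0$ has the product law with density $\frac12$. Then (1.1) gives
$$\mathbb P(\chi_{\eta_t}(\zeta_0)=1)=\tfrac12\,\mathbb P(\zeta_t\ne\emptyset).\tag{1.2}$$

## 1.2 Families of pairs

The dual has a genealogy. The endpoints of a pair follow the jump marks until they meet, and the pair then dies. Whenever an endpoint of a living pair encounters a birth mark, the pair has a child of width 1. We keep all pairs, with multiplicity, and make no cancellations between different pairs. We call the result the *true family* of the root $P$. By linearity, $\zeta_t^P$ is the sum modulo 2 of its living pairs.

The *free family* is defined in the same way, except that every pair uses its own independent marks. It is a branching process. For a function $g$ on pairs with values in $[0,2]$, put
$$V_tg(P)=1-\mathbb E\prod_{P'}\bigl(1-g(P')\bigr),$$
where the product runs over the pairs of the free family that are alive at time $t$. Then $V_{t+s}=V_tV_s$. The function $V_t1$ is the probability that the free family is alive at time $t$. The function $\frac12V_t(2\chi_\eta)$ is the probability that it has an odd number of living pairs that are odd for $\eta$.

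For a pair of width $r$ we write
$$v_*(r)=1-(1+\sigma)^{-r},\qquad m_r=\min(1,\sigma r),\qquad f_r(t)=\min(1,r/\sqrt t).$$
Note that $m_r/2\le v_*(r)\le m_r$. We also regard $v_*$ as a function on pairs.

## 1.3 Survival criteria and main result

Our first criterion says that the two families agree on the time scale $\sigma^{-2}$. The second says that the process retains enough odd pairs at all times.

**$(C_1)$** For each fixed $K$, uniformly in $P$ and $t\le K\sigma^{-2}$, the true and free families of $P$ can be coupled so that the following holds outside an event of probability $o(m_r)$. The two families have the same living pairs at time $t$, and these pairs are disjoint.

**$(C_2)$** There are constants $\mu_0\in(0,1]$ and $K$, and a time $0<T\le K\sigma^{-2}$, with the following property. For each fixed $J$, uniformly in $n\ge0$ and $z\in\mathbb R$, with probability $1-o(1)$ we have
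$$V_T\chi_{\eta_{nT}}\ge\mu_0v_*$$
on all pairs whose left endpoint is within $J(\sigma^{-1}+\delta\sigma^{-2})$ of $z$.

**Theorem 1.1.** *If $(C_1)$ and $(C_2)$ hold, then $s_\infty(P)=(1+o(1))v_*(r)$ uniformly in $P$.*

Our main result is the following.

**Theorem 1.2.** *Conditions $(C_1)$ and $(C_2)$ hold in both regimes (A) and (B). Hence for every $\varepsilon>0$ there is $M_0$ such that, whenever $M\ge M_0$ and $0<\sigma\le1$,*
$$\left|\frac{s_\infty(P)}{1-(1+\sigma)^{-r}}-1\right|\le\varepsilon\qquad\text{for every pair } P.$$

In particular, there is $N_0$ such that the symmetric model with $N\ge N_0$ species survives for every $\sigma\in(0,1]$. For any $N\ge2$ and any fixed distinct drifts in $[-1,1]$, the model survives for all sufficiently small $\sigma>0$.

**Remark 1.3.** This falls short of the full prediction of [3, 4]. We do not treat small $N$ with equal drifts, which includes the symmetric two-species model. In that case our approximation has no large parameter, and we obtain only the upper bound in Theorem 4.2. We also do not include branching into the parent's own species, or exclusion between species.

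# Chapter 2. Random Walk Estimates

This chapter collects estimates for one pair and for one family. The constants here do not depend on $N$ or on the drifts $d_\alpha\in[-1,1]$.

We write $\omega(t)=t^{-1/2}$, and $*$ for convolution on $[0,\infty)$. We will use the elementary facts
$$\omega^{*(n+1)}(t)=\frac{\pi^{(n+1)/2}t^{(n-1)/2}}{\Gamma((n+1)/2)},\qquad f_r(s)\le f_r(t)\sqrt t\,\omega(s)\quad(s\le t).\tag{2.1}$$

**Lemma 2.1.** *Let $X,Y$ be independent walks that jump by $\pm1$ at rate $1\pm e/2$, where $|e|\le1$. Let them start from $a$ and $b=a+r$, and let $\tau$ be their meeting time.*

*(a) $cf_r(t)\le\mathbb P(\tau>t)\le Cf_r(t)$. For $r=1$, $\mathbb P(\tau>t)\sim(2\pi t)^{-1/2}$ as $t\to\infty$.*

*(b) The probability that $|X_s-a-es|$ or $|Y_s-b-es|$ exceeds $y$ for some $s\le\tau\wedge t$ is at most $Ctf_r(t)/y^2$.*

*(c) Let $r=1$. For each $A$ there are $c_A>0$ and $R_A$ such that*
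$$\mathbb P(\tau>t,\ X_t=a',\ Y_t=b')\ge c_AR^{-3}$$
*whenever $R\ge R_A$, $R^2\le t\le3R^2$, $|a'-a-et|\le AR$ and $R\le b'-a'\le2R$.*

**Proof.** The difference $Y-X$ is a symmetric simple random walk with jump rate 4. Part (a) follows from the reflection principle and the local central limit theorem. For the upper bound with general increments, see [17, Chapter 2].

By (a) and (2.1), $\mathbb E[\tau\wedge t]\le Ctf_r(t)$. The martingales $X_s-es$ and $Y_s-es$ have predictable quadratic variation $2s$, so Doob's inequality gives (b).

For (c), let $p_t$ be the transition kernel, and put $z=a'-a$ and $z'=b'-a$. By the Karlin–McGregor formula [11], the probability equals
$$p_t(z)\,[p_t(z'-1)-p_t(z')]-p_t(z')\,[p_t(z-1)-p_t(z)].$$
Let $\varphi$ be the centered Gaussian density with variance 2, and let $u=(z-et)/\sqrt t$ and $u'=(z'-et)/\sqrt t$. Fourier inversion shows that, as $t\to\infty$,
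$$\sqrt t\,p_t(z)-\varphi(u)\to0,\qquad t[p_t(z-1)-p_t(z)]-u\varphi(u)/2\to0,$$
uniformly in $z$ and $e$. So $t^{3/2}$ times the probability differs from $\varphi(u)\varphi(u')(u'-u)/2$ by a quantity tending to zero. The latter expression is bounded below on the stated range. ∎

Each endpoint of a pair of species $\alpha$ has a *guide*, which is a space-time line of velocity $e_\alpha$. For a root, the guide starts at the endpoint's initial position. For any other pair, it starts at the position of the parent's endpoint at the moment of birth.

Given a time horizon $T$, call a pair of generation $n\ge0$ *$y$-wild* if, during its life and by time $T$, one of its endpoints is more than
$$y_n=\frac{y}{2(n+1)^2}$$
from its guide. Since $\sum_ny_n<y$, a family with no $y$-wild pair stays within $y+\delta t$ of the root's initial endpoints up to any time $t\le T$.

The next lemma extends to families the $C/\sqrt t$ density bound for coalescing walks (see [17, Chapter 2]).

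**Lemma 2.2.** *Let $K\ge1$ and $t\le T=K\sigma^{-2}$. Let $Q_t$ be the number of living pairs in a true or free family whose root has width $r$.*

*(a) $\mathbb EQ_t\le C_Kf_r(t)$.*

*(b) The family contains a $y$-wild pair with probability at most $C_Km_r/(\sigma y)^2$.*

*(c) For the free family, $\mathbb EQ_t^2\le C_Kf_r(t)$.*

**Proof.** In either family, each pair taken by itself evolves after its birth as in Lemma 2.1, and has children at rate $2\sigma$. Let $g_n(t)$ be the mean number of living pairs of generation $n$. Then $g_0\le Cf_r$ and $g_n\le C\sigma\,g_{n-1}*\omega$. By (2.1),
$$g_n(t)\le a_nf_r(t),\qquad a_n=\frac{C^{n+1}K^{n/2}}{\Gamma((n+1)/2)}.$$
Summing over $n$ gives (a).

For (b), the root is wild with probability at most $CTf_r(T)/y^2$. For $n\ge1$, the mean number of pairs of generation $n$ born by time $T$ is at most $4\sigma a_{n-1}Tf_r(T)$. Each of them is wild with conditional probability at most $C\sqrt T/y_n^2$. This follows from Lemma 2.1(b) if $y_n\ge2(W+1)$, and is trivial otherwise. Now sum over $n$, using $\sum_n(n+2)^4a_n<\infty$ and $f_r(T)\le m_r$.

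For (c), write $n_r(t)=\mathbb EQ_t$ and $q_r(t)=\mathbb EQ_t^2$. Given the root's lifetime $\tau$, its living descendants form a compound Poisson sum with mean
$$A=2\sigma\int_0^{\tau\wedge t}n_1(t-s)\,ds.$$
We have $A\le C_K$ by (a), and $\mathbb EA\le n_r(t)$. Hence
$$q_r(t)\le2\mathbb P(\tau>t)+2\mathbb EA^2+4\sigma\int_0^t\mathbb P(\tau>s)\,q_1(t-s)\,ds\le C_Kf_r(t)+C\sigma(f_r*q_1)(t).$$
The function $q_1$ is locally bounded, by comparison with a Yule process. Iterating the inequality with $r=1$ therefore gives $q_1\le C_K\omega$ on $(0,T]$. Substituting this back and using (2.1) proves (c). ∎

Let $\mathcal A$ be the generator of the motion of one pair, acting on functions that vanish on dead pairs. Let $\mathcal Bv(P)=\sum_{P'}b(P,P')v(P')$, where $b(P,P')$ is the rate at which $P$ has the child $P'$. Conditioning on the first event in the free family shows that $v=V_tg$ solves
$$\partial_tv=\mathcal Av+(1-v)\mathcal Bv.\tag{2.2}$$

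**Lemma 2.3.** *Let $v,v'$ be bounded solutions of (2.2) on a finite time interval, one of which is at most 1. If $v\le v'$ initially, then $v\le v'$ throughout. Moreover, with $\kappa=\sigma^2/(1+\sigma)$,*
$$V_t(2\chi_\eta)\ge V_t\chi_\eta,\tag{2.3}$$
$$V_t(\mu v_*)=\frac{v_*}{1+(\mu^{-1}-1)e^{-2\kappa t}}\quad(0<\mu\le1),\qquad V_t1\le\frac{v_*}{1-e^{-2\kappa t}}.\tag{2.4}$$

**Proof.** The difference $u=v'-v$ satisfies
$$\partial_tu=\mathcal Au+(1-v)\mathcal Bu-u\,\mathcal Bv'=\mathcal Au+(1-v')\mathcal Bu-u\,\mathcal Bv.$$
One of these two forms is a linear equation for a bounded operator with nonnegative off-diagonal entries. Such an equation preserves nonnegativity. This proves the comparison, and (2.3) follows from it.

The width of a pair changes by $\pm1$ at rate 2 each. So $\mathcal Av_*=-2\kappa(1-v_*)$, while $\mathcal Bv_*=2\sigma v_*(1)=2\kappa$. (The first identity is the stationary equation for the two-point function of Glauber's chain [9].) It follows that $\mu(t)v_*$ solves (2.2) whenever $\mu'=2\kappa\mu(1-\mu)$. Comparison with this solution, for $\mu(0)=\mu$ and for $\mu(0)=1/v_*(1)$, gives (2.4). ∎

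# Chapter 3. Proof of the Main Result

We first prove Theorem 1.1. We then verify $(C_1)$ and $(C_2)$ in both regimes, which proves Theorem 1.2.

## 3.1 Sufficiency of the criteria

**Proof of Theorem 1.1.** Fix $\varepsilon\in(0,\frac12)$. Since $2\kappa\ge\sigma^2$, (2.4) lets us choose a constant $K_1\ge1$ such that $U=K_1\sigma^{-2}$ satisfies
$$V_U1\le(1+\varepsilon)v_*,\qquad V_U(\mu_0v_*)\ge(1-\varepsilon)v_*.$$
By $(C_1)$, $s_\infty(P)\le s_U(P)\le(1+\varepsilon)v_*(r)+o(m_r)$. This is the upper bound.

By Lemma 2.2(b), there is a constant $J$ with the following property. Except with probability $\varepsilon v_*(r)$, the free family of $P=(\alpha,a,b)$ stays within $J(\sigma^{-1}+\delta\sigma^{-2})$ of $\{a,b\}$ up to time $U$. Apply $(C_2)$ with $z=a$ and with $z=b$. With probability $1-o(1)$,
$$V_UV_T\chi_{\eta_{nT}}(P)\ge V_U(\mu_0v_*)(P)-\varepsilon v_*(r)\ge(1-2\varepsilon)v_*(r).$$

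The marks after time $nT$ are independent of $\eta_{nT}$. By (1.2), (1.1), $(C_1)$ and (2.3),
$$\begin{aligned}s_{nT+T+U}(P)&=2\,\mathbb P\bigl(\chi_{\eta_{nT}}(\zeta^P_{T+U})=1\bigr)\\&\ge\mathbb E\bigl[V_{T+U}\chi_{\eta_{nT}}(P)\bigr]-o(m_r)\\&\ge(1-2\varepsilon-o(1))\,v_*(r).\end{aligned}$$
This is uniform in $n$, so we may let $n\to\infty$. ∎

## 3.2 Verification of $(C_1)$

We prove a version with several roots, which is needed in Section 3.3. Assume $M\ge2$ and put $y=\sqrt M/\sigma$. In regime (A), call roots *separated* if they have different species. In regime (B), call them separated if endpoints of different roots are more than $3y$ apart.

**Proposition 3.1.** *Fix $k$ and $K\ge1$. Let $P_1,\dots,P_k$ be separated roots, and let $t\le K\sigma^{-2}$. Put $m=m_r$ if $k=1$, and $m=1$ otherwise. The true families of these roots can be coupled with $k$ independent free families so that, outside an event of probability $C_{K,k}\,mM^{-1/48}$, the following hold for each $i$.*

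*(i) The two families of $P_i$ have the same living pairs at time $t$, and these pairs are disjoint.*

*(ii) Every site visited by the true family of $P_i$ up to time $t$ is within $\sigma^{-1}+\delta t$ of a site visited by its free family up to time $t$.*

**Proof.** In each of the two systems we classify pairs in order of birth. The roots are *regular*. A child of a regular pair is a *clash* in the following cases:

* in regime (A), if some living regular pair has the child's species;
* in regime (B), if some living regular pair of the child's species has an endpoint within $3y$ of the endpoint giving birth.

All other children of regular pairs are regular. Descendants of clashes are not classified. In (B), let $\vartheta$ be the first time at which a regular pair becomes $y$-wild. In (A), let $\vartheta=\infty$.

Before time $\vartheta$, the living regular pairs are disjoint. In (A) this holds because their species differ. In (B), the guides of two living regular pairs of the same species are parallel and more than $5y/2$ apart, while each endpoint is within $y/2$ of its guide.

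Disjoint pairs read independent marks. So the regular pairs and the births of clashes, observed up to time $\vartheta$, have the same law in both systems. We couple the systems so that these observations agree.

Call a clash *harmful* if its own family is alive at time $t$ or contains a $\sigma^{-1}$-wild pair. If $\vartheta>t$ and neither system has a harmful clash, then (i) and (ii) hold. By Lemma 2.2(b), $\mathbb P(\vartheta\le t)\le Cm/M$.

In either system, a clash born at time $s$ is harmful with conditional probability at most
$$C_K\bigl(f_1(t-s)+\sigma\bigr)\le C_K\,\omega(t-s).$$
This follows from the strong Markov property and Lemma 2.2. Let $Q_s$ be the total number of living pairs in the $k$ free families, and define the measure $\pi(ds)=\sigma\omega(t-s)\,ds$ on $[0,t]$. Lemma 2.2(c) and (2.1) give
$$\int\mathbb EQ_s^2\,\pi(ds)\le Cm.\tag{3.1}$$

In regime (A), clashes occur at rate at most $2\sigma Q_s^2/(N-1)$. By (3.1), the mean number of harmful clashes is at most $Cm/N$, as required.

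In regime (B), let $E_s$ be the event that $s<\vartheta$ and that two living regular pairs of different species have endpoints within $3y$ of each other. A child's species differs from its parent's, so before time $\vartheta$ clashes occur at rate at most $2\sigma Q_s\mathbf 1_{E_s}$. By the Cauchy–Schwarz inequality and (3.1), it suffices to prove
$$\int\mathbb P(E_s)\,\pi(ds)\le CmM^{-1/24}.\tag{3.2}$$

Put $u=M^{-1/12}\sigma^{-2}$, and call a pair *young* if it is not a root and has age at most $u$. Let $\omega_u=\omega\mathbf 1_{[0,u]}$, and let $r$ be the largest width of a root. A young pair is alive at time $s$ with probability at most $C\sigma(f_r*\omega_u)(s)$. Since $f_r*\omega\le Cm/\sigma$ on $[0,t]$, the contribution of this event to (3.2) is at most
$$C\sigma^2(f_r*\omega*\omega_u)(t)\le Cm\sigma\sqrt u=CmM^{-1/24}.$$

Any other living pair is a root or was alive at one of the times $u,2u,\ldots\le t$. Let $Z$ be the sum of $Q_s$ over these times. There are at most $KM^{1/12}$ such times, and $f_r(u)\le M^{1/24}m$. Hence
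$$\mathbb EZ^2\le CmM^{5/24}.$$
Among these pairs and the roots, the number of ways to choose two different pairs is at most $(k+1)Z^2+k(k-1)$.

Two given pairs of different species can cause $E_s$ only while two of their guides are within $4y$. This restricts $s$ to at most four intervals of length $8y/(\gamma\delta)$. The total $\pi$-measure of these intervals is at most $C\sigma\sqrt{y/\delta}=CM^{-1/4}$. The remaining contribution to (3.2) is therefore at most $CmM^{5/24-1/4}=CmM^{-1/24}$. ∎

The case $k=1$ gives $(C_1)$.

## 3.3 Verification of $(C_2)$

We use a block construction. For a constant $K_0\ge1$ chosen below, put
$$R=\lceil K_0/\sigma\rceil,\qquad T=4R^2.$$
We also need a block length $\ell$ and two disjoint classes of species.

* In regime (A), let $\ell=R$ and $S_1=\{1,\dots,\lfloor N/2\rfloor\}$, and let $S_2$ consist of the remaining species.
* In regime (B), let $\ell=\lceil\gamma\delta R^2/10\rceil$, $S_1=\{1\}$ and $S_2=\{2\}$.

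In (B) we have $\delta R\ge M$. So for large $M$ we have $R\le\ell\le\gamma\delta R^2/5$. In both regimes, $R+\delta T\le C\ell$.

Let $I$ be a set of $\ell$ consecutive points of $\mathbb Z^*$. Let $B(I,S_i)$ be the set of pairs with species in $S_i$, left endpoint in $I$, and width in $(R,2R]$. A pair $(\beta,x,x')$ *sees* $B(I,S_i)$ if $\beta\notin S_i$ and the following holds.

* In regime (A), every point of $I$ is within $2R$ of $x$.
* In regime (B), $I\subset\lambda([R^2,3R^2])$, where $\lambda(s)=x+e_\beta s+e_i(T-s)$.

Thus $\lambda(s)$ is roughly where a child of species $i$, born at dual time $s$, is found at dual time $T$. In regime (A) we put $\lambda(s)=x$.

**Lemma 3.2.** *There is $c_*\in(0,1]$ such that, for every $h>0$, one can choose $K_0$ so that the following holds for all large $M$. If a fraction at least $h$ of $B(I,S_i)$ is odd for $\eta$, and if $P$ has width $r$ and sees $B(I,S_i)$, then*
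$$V_T\chi_\eta(P)\ge c_*\min(1,r/R).$$

**Proof.** The left side is the probability that the free family of $P$ has an odd living pair at time $T$.

Consider the event that the root lives until time $3R^2$, with its left endpoint staying within $AR$ of its guide. By Lemma 2.1(a,b), there are absolute constants $A$ and $c_*$ for which this event has probability at least $2c_*\min(1,r/R)$. Condition on a path of the root in this event.

The children of the left endpoint form a Poisson process, and they evolve independently. Children with species in $S_i$ are born at rate $\sigma|S_i|/(N-1)\ge c\sigma$, and their species is uniform on $S_i$.

Take $K_0\ge\max(W+1,R_{A+4})$. Consider a child of species $\alpha\in S_i$ born at a time $s\in[R^2,3R^2]$, and a pair $(\alpha,a,b)\in B(I,S_i)$ with $|a-\lambda(s)|\le3R$. By Lemma 2.1(c), the child is alive and equal to $(\alpha,a,b)$ at time $T$ with probability at least $cR^{-3}$.

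For each $a\in I$, the times $s\in[R^2,3R^2]$ with $|a-\lambda(s)|\le3R$ have Lebesgue measure at least $cR^3/\ell$. In (A), this measure is $2R^2$. In (B), $\lambda$ takes the value $a$ and $|\lambda'|\le2\delta$, so the measure is at least $R/\delta$.

The number of these children that are alive and odd at time $T$ is therefore Poisson, with mean at least
$$c\sigma\cdot R^{-3}\cdot\frac{R^3}{\ell}\cdot h\ell R\ge chK_0.$$
Here $c$ does not depend on $h$ or $K_0$. Choose $K_0$ so that $chK_0\ge1$. Then such a child exists with conditional probability more than $\frac12$. ∎

Fix $h=c_*/8$ and the corresponding $K_0$. Put $o_n=\lfloor nT(d_1+d_2)/2\rfloor$ and
$$I_{j,n}=\mathbb Z^*\cap\bigl(o_n+j\ell,\ o_n+(j+1)\ell\bigr).$$
Call $(j,n)$ *good* if, for both $i=1$ and $i=2$, a fraction at least $h$ of $B(I_{j,n},S_i)$ is odd for $\eta_{nT}$.

**Lemma 3.3.** *Uniformly in $j\in\mathbb Z$ and $n\ge0$, the site $(j,n)$ is good with probability $1-o(1)$.*

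**Proof.** *Spreading.* Condition on the process up to time $nT$, and suppose that $(j,n)$ is good. Let $B$ be one of the four sets $B(I_{j\pm1,n+1},S_i)$.

Every $P\in B$ sees $B(I_{j,n},S_{3-i})$. This is immediate in (A). In (B), the point $\lambda(2R^2)=x-T(d_1+d_2)/2$ is within $2\ell+1$ of every point of $I_{j,n}$. The interval $\lambda([R^2,3R^2])$ is centered at this point and has radius at least $\gamma\delta R^2\ge5\ell$. By Lemma 3.2 and (2.3),
$$D(P):=\tfrac12V_T(2\chi_{\eta_{nT}})(P)\ge4h\qquad(P\in B).$$

Let $F$ be the fraction of $B$ that is odd for $\eta_{(n+1)T}$, and let $\bar D$ be the average of $D$ over $B$. Any fixed number of independent uniform elements of $B$ are separated with probability $1-o(1)$. Indeed, $|S_i|\to\infty$ in (A), and $y/\ell\le CM^{-1/2}$ in (B).

By (1.1) and Proposition 3.1 with $k=1$ and $k=2$,
$$\mathbb EF=\bar D+o(1),\qquad\mathbb EF^2=\bar D^2+o(1).$$
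Hence $F\ge3h$ with probability $1-o(1)$.

*Localization.* By Lemma 2.2(b), choose a constant $L_0$ such that a free family has an $L_0\sigma^{-1}$-wild pair by time $T$ with probability at most $h/2$. Then choose an integer constant $L$ with the following property. Every site within $(L_0+1)\sigma^{-1}+2\delta T$ of an endpoint of a pair in $B$ lies within $L\ell$ of $I_{j,n}$.

Call $P\in B$ *confined* if its dual, run backward from time $(n+1)T$ to time $nT$, stays within $L\ell$ of $I_{j,n}$. Let $F'$ be the fraction of $B$ that is not confined. For each fixed $k$, Proposition 3.1(ii) gives
$$\mathbb E(F')^k\le(h/2)^k+o(1).$$
So $\mathbb P(F'>h)\le2^{-k}+o(1)$. Since $k$ is arbitrary, $\mathbb P(F'>h)=o(1)$.

Let $G_{j,n}$ be the event that, in each of the four sets $B$, a fraction at least $h$ of the pairs is both confined and odd for $\eta_{(n+1)T}$. We have shown that, when $(j,n)$ is good, this event has conditional probability $1-o(1)$. It implies that $(j\pm1,n+1)$ are good. Given $\eta_{nT}$, it depends only on the marks in $(nT,(n+1)T]$ that are attached to sites within $L\ell$ of $I_{j,n}$.

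*The initial row.* For distinct pairs $P$, the variables $\chi_{\eta_0}(P)$ are pairwise independent fair bits. Also $|S_i|\ell R\to\infty$ in both regimes. So $(j,0)$ is good with probability $1-o(1)$. This event depends only on the sites within $2R$ of $I_{j,0}$.

*Percolation.* Call $(j,n)$ *closed* if it is good and $G_{j,n}$ fails, or if $n=0$ and it is not good. Call it *open* otherwise. Conditioning row by row shows that there are a constant $L'$ and a number $p=o(1)$ such that
$$\text{any $k$ sites at mutual $\ell^\infty$-distances greater than $L'$ are all closed with probability at most $p^k$.}\tag{3.3}$$

We now use the contour estimate for dependent oriented percolation [7, Theorem 4.1]. It states that under (3.3), a given site starts an infinite open oriented path with probability tending to 1 as $p\to0$, at a rate depending only on $L'$.

Declare all rows $n<0$ open, and apply this estimate with the time direction reversed. With probability $1-o(1)$, uniformly in $j$ and $n$, an open path with steps $(\pm1,1)$ leads from row 0 to $(j,n)$. By induction, every site on such a path is good. ∎

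**Verification of $(C_2)$.** Every pair sees some $B(I_{j,n},S_i)$ with $I_{j,n}$ within $C\ell$ of its left endpoint. To see this, take a class $S_i$ that does not contain the pair's species. In (A), use the interval containing the left endpoint. In (B), the interval $\lambda([R^2,3R^2])$ has length at least $10\ell$, so it contains some $I_{j,n}$.

Since $\sigma^{-1}+\delta\sigma^{-2}\le C\ell$, the pairs in $(C_2)$ involve only a bounded number of sites $(j,n)$. By Lemma 3.3, these sites are all good with probability $1-o(1)$. On that event, Lemma 3.2 gives
$$V_T\chi_{\eta_{nT}}(P)\ge c_*\min(1,r/R)\ge\frac{c_*}{K_0+1}\,v_*(r).$$
This is $(C_2)$, with $\mu_0=c_*/(K_0+1)$ and $K=4(K_0+1)^2$. Theorem 1.2 is proved. ∎

# Chapter 4. Further Results

## 4.1 The stationary state

**Corollary 4.1.** *The law of $\eta_t$ converges to a translation invariant stationary law $\nu$. In both regimes, uniformly in $\alpha$ and $r\ge1$,*
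$$\nu(\eta^\alpha(0)=1)=(1+o(1))\frac{\sigma}{2(1+\sigma)},\qquad\int(-1)^{\eta^\alpha(1)+\cdots+\eta^\alpha(r)}\,d\nu=(1+\sigma)^{-r}+o(1).$$

**Proof.** The right side of (1.2) is nonincreasing in $t$, and the functions $(-1)^{\chi_\eta(\zeta)}$ span the local functions. So the law of $\eta_t$ converges. The limit is translation invariant, and it is stationary by the Feller property. Both formulas follow from (1.2) and Theorem 1.2. ∎

Thus the density is of order $\sigma$, and parity correlations decay on the length scale $\sigma^{-1}$, as predicted in [3, 4].

## 4.2 Decay of the density

Let $\rho_t=\mathbb P(\eta_t^\alpha(0)=1)$. By (1.2), $\rho_t=s_t(P)/2$ for a pair $P$ of species $\alpha$ and width 1.

**Theorem 4.2.** *In both regimes, for all sufficiently large $M$ and all $t\ge1$,*
$$c(\sigma+t^{-1/2})\le\rho_t\le C(\sigma+t^{-1/2}).$$
*The upper bound holds for every $N\ge2$ and all drifts in $[-1,1]$. Moreover, for each fixed $\theta>0$, as $M\to\infty$ and $\sigma\to0$,*
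$$\frac{\rho_{\theta/\sigma^2}}{\sigma}\longrightarrow\frac12+\frac{e^{-2\theta}}{\sqrt{8\pi\theta}\,\bigl(1+\operatorname{erf}\sqrt{2\theta}\bigr)}.$$

**Proof.** For $1\le t\le\sigma^{-2}$, Lemma 2.2(a) gives $s_t(P)\le C/\sqrt t$. On the same range, $(C_1)$ and Lemma 2.1(a) give $s_t(P)\ge c/\sqrt t-o(\sigma)$. For larger $t$, use the monotonicity of $s_t$ and Theorem 1.2. This proves the two bounds.

Let $n_r(t)$ be the mean number of living pairs in a free family whose root has width $r$. It solves $\partial_tn=\mathcal An+\mathcal Bn$, with $\mathcal Bn=2\sigma n_1(t)$. Dividing $n$ by $1+2\sigma\int_0^tn_1$ gives a solution of (2.2). By Lemma 2.3,
$$V_t1(P)=\frac{n_1(t)}{1+2\sigma\int_0^tn_1(s)\,ds}.\tag{4.1}$$

Let $p(t)$ be the probability that a pair of width 1 lives beyond time $t$. Summing over generations gives $n_1=\sum_{j\ge0}(2\sigma)^jp^{*(j+1)}$. Put
$$G(\theta)=\sum_{j\ge0}\frac{(2\theta)^{j/2}}{\Gamma(j/2+1)}=e^{2\theta}\bigl(1+\operatorname{erf}\sqrt{2\theta}\bigr).$$
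By Lemma 2.1(a), (2.1) and dominated convergence, as $\sigma\to0$,
$$\sigma^{-1}n_1(\theta\sigma^{-2})\to(2\pi\theta)^{-1/2}+G(\theta),\qquad1+2\sigma\int_0^{\theta\sigma^{-2}}n_1(s)\,ds\to G(\theta).$$
By $(C_1)$, $2\rho_t=V_t1(P)+o(\sigma)$ at $t=\theta\sigma^{-2}$. The limit now follows from (4.1). ∎
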